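\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1:}} #2\par\smallskip}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\title[Spectral form for closed operators]{The spectral form of the functional model for arbitrary closed operators: An indefinite Lagrange identity approach}
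\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Marletta, Naboko and Wood derived an explicit spectral form of the functional model of a maximally dissipative operator from Lagrange identities for the operator and its adjoint. We extend their theorem to every closed densely defined operator and every choice of the two identities, which are now indefinite. The resolvent set may be empty. We determine which characteristic functions occur, and so classify all completely non-selfadjoint closed densely defined operators up to unitary equivalence. The general model has two new features, additional channels and a signature, and we determine when each is needed. A limit-circle example is worked out.
\end{abstract}
\maketitle

\section{Introduction}

A functional model replaces a non-selfadjoint operator by an operator of a standard form in a space of functions, so that questions about the operator become questions about one analytic function. For contractions and maximally dissipative operators the theory goes back to Liv\v{s}ic \cite{Liv46} and Sz.-Nagy and Foias \cite{SFBK10}. The symmetric form used here is due to Pavlov \cite{Pav75}. For additive perturbations, Naboko \cite{Nab81} wrote down the unitary map onto Pavlov's space in terms of the data of the problem.

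Brown, Marletta, Naboko and Wood \cite{BMNW20,BMNW22} did the same for a general maximally dissipative operator $A$. They start from any operators $\Gamma$, $\Gamma_*$ which factorise the imaginary parts of $A$ and $A^*$ through Lagrange identities; in applications these come from integration by parts. Their main result \cite[Theorem 4.8]{BMNW22} gives, for completely non-selfadjoint $A$, an explicit unitary map $\Phi$ taking the selfadjoint dilation of $A$ to multiplication by the independent variable $k$.

Non-dissipative operators have been modelled in the space of an auxiliary dissipative operator or contraction. This was done by Naboko \cite{Nab81} for additive perturbations and by Makarov and Vasyunin \cite{MV81} for non-contractions. The most general result of this kind known to us is that of Ryzhov \cite{Ryz08}, who treats closed operators with non-empty resolvent set by means of the Potapov-Ginzburg transform; see also the survey \cite{KR22}. The Krein space dilations in \cite{Kud20,Tre19} also require a regular point, as does the definition of the \v{S}traus characteristic function \cite{Str60}.

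The aim of this paper is to prove the theorem of \cite{BMNW22} assuming only that $A$ is closed and densely defined, while keeping the free choice of $\Gamma$ and $\Gamma_*$. There are two obstacles. First, there may be no resolvent with which to define the ingredients of the model. Second, indefinite Lagrange identities are far from unique, and those chosen for $A$ and for $A^*$ need not fit together. We deal with both by working with the graphs of $A$ and $A^*$ simultaneously.

The main result is Theorem \ref{thm:main}. It attaches to any $A$, $\Gamma$, $\Gamma_*$ a contractive analytic function $S$, a selfadjoint operator $\cL$ in translation form, and an explicit map $\Phi$ onto Pavlov's space which takes $\cL$ to multiplication by $k$. In this representation
\[
\Phi Au=k\,\Phi u-\frac{J\Gamma u}{\sqrt{2\pi}},\qquad
\Phi A^*v=k\,\Phi v-\frac{J_*\Gamma_*v}{\sqrt{2\pi}},
\]
where $J$, $J_*$ are the signatures of the two identities, and the domains are the largest on which such formulae make sense. Every $\Gamma$ has an essentially unique \emph{dual} $\Gamma_*$, recognised by a simple estimate (Proposition \ref{prop:dual}). For dual pairs, the product of $\cL$ with a signature operator $\cJ$ is a Krein space dilation of $A$. We describe all the functions $S$ which arise from dual pairs (Theorem \ref{thm:inverse}) and obtain a classification up to unitary equivalence (Theorem \ref{thm:class}).

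The result differs in form from the dissipative one in two respects, and neither can be avoided. A pair which is not dual may need additional channels; Theorem \ref{thm:channels} identifies the operators for which this happens. The dilation $\cJ\cL$ itself is multiplication by $k$ exactly when the \v{S}traus function is bounded in the upper half-plane (Theorem \ref{thm:krein}); this is a version, for our setting, of results of Davis and Foias \cite{DF71} and McEnnis \cite{McE81}. The last section treats a limit-circle operator whose spectrum is the whole plane.

Several of our tools are known. The passage between Lagrangian subspaces and unitary colligations is standard, see \cite{BHS09}. The additional channels come from the universal unitary extension of an isometry of Arov and Grossman \cite{AG92}. We construct $\Phi$ from functional embeddings, following \cite{LP67,NV98}. Multiplication modulo constants is the form taken by conservative systems in the de Branges-Rovnyak model \cite{BKS}.

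We fix some notation. All Hilbert spaces are separable, inner products are linear in the first argument, and $P_M$ is the orthogonal projection onto $M$. The open half-planes are $\C_\pm$, their Hardy classes are $H_2^\pm$, and $P_\pm$ are the Riesz projections. We write $\hat v(k)=(2\pi)^{-1/2}\int e^{ik\xi}v(\xi)\,d\xi$, extending functions on a half-line by zero, so that $L_2(\R_\pm)$ is mapped onto $H_2^\pm$. The symbol $\asymp$ denotes a two-sided estimate with positive constants.

\section{Preliminaries}

Throughout, $A$ is a closed densely defined operator in a Hilbert space $H$, and $X$ is $D(A)$ with the graph inner product. A subspace $M$ \emph{reduces} $A$ if $P_MA\subseteq AP_M$. The operator is \emph{completely non-selfadjoint} if it is selfadjoint on no non-zero reducing subspace.

A \emph{Krein space} is a Hilbert space $E$ with an operator $J=J^*=J^{-1}$ and the form $[e,e']=\ip{Je}{e'}$. We put $E_\pm=\ker(J\mp I)$ and denote the corresponding components of vectors and operators by subscripts $\pm$. We shall use two standard facts \cite{Bog74}. A closed subspace on which $-[e,e]\asymp\|e\|^2$ is the range of a bounded $J$-selfadjoint projection. If the form is non-negative on the range of a bounded $J$-selfadjoint projection, then $[e,e]\asymp\|e\|^2$ on that range.

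\begin{definition}
A \emph{Lagrange pair} for $A$ consists of operators $\Gamma:D(A)\to E$ and $\Gamma_*:D(A^*)\to E_*$, bounded in the graph norms and with dense ranges in Krein spaces $(E,J)$ and $(E_*,J_*)$, such that
\begin{align}
\ip{Au}{u'}-\ip{u}{Au'}&=i[\Gamma u,\Gamma u'],&& u,u'\in D(A),\label{eq:Lag}\\
\ip{A^*v}{v'}-\ip{v}{A^*v'}&=-i[\Gamma_*v,\Gamma_*v'],&& v,v'\in D(A^*).\label{eq:Lagstar}
\end{align}
\end{definition}

Changing the signs of $J$ and $J_*$ interchanges the roles of $A$ and $A^*$. Lagrange pairs always exist. Indeed, the left-hand side of \eqref{eq:Lag} equals $i\ip{Qu}{u'}_X$ for a bounded selfadjoint operator $Q$ in $X$, and we may take
\begin{equation}\label{eq:can}
E=\overline{\Ran Q},\qquad J=\sgn Q,\qquad \Gamma=\Gamma^c:=|Q|^{1/2},
\end{equation}
and similarly for $A^*$.

Now let $\bE$, $\bE_*$ be any Hilbert spaces. For vectors $x=(u,f,a,b)$ in $H\oplus H\oplus\bE\oplus\bE_*$ put
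\[
\omega(x,x')=\ip{f}{u'}-\ip{u}{f'}-i\ip{a}{a'}+i\ip{b}{b'}.
\]
The $\omega$-orthogonal complement of a linear set $\cV$ is denoted by $\cV^\omega$. Since $\omega$ is represented by a unitary operator, $\cV^{\omega\omega}=\overline{\cV}$. We call $\cV$ \emph{neutral} if $\cV\subseteq\cV^\omega$ and \emph{Lagrangian} if $\cV=\cV^\omega$. For $z\in\C_+$ and $y=\Im z$ let
\[
p_zx=(f-zu,\sqrt{2y}\,a),\qquad q_zx=(f-\bar zu,\sqrt{2y}\,b).
\]

\begin{lemma}\label{lem:cayley}
Let $z\in\C_+$. A linear set $\cV$ is neutral if and only if $p_zx\mapsto q_zx$, $x\in\cV$, is a well-defined isometry. It is Lagrangian if and only if this map is unitary from $H\oplus\bE$ onto $H\oplus\bE_*$. In that case there are a unique contraction $S(z):\bE\to\bE_*$ and unique bounded operators $G_*(z):H\to\bE_*$, $G(\bar z):H\to\bE$ such that each of the equations
\begin{align}
b&=S(z)a-iG_*(z)(f-zu),\label{eq:Vplus}\\
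a&=S(z)^*b+iG(\bar z)(f-\bar zu)\label{eq:Vminus}
\end{align}
is equivalent to $(u,f,a,b)\in\cV$.
\end{lemma}

\begin{proof}
The map $x\mapsto(p_zx,q_zx)$ is an isomorphism, and
\begin{equation}\label{eq:cayley}
\ip{q_zx}{q_zx'}-\ip{p_zx}{p_zx'}=-2iy\,\omega(x,x').
\end{equation}
This gives the first claim. It also shows that for neutral $\cV$, in these coordinates,
\begin{equation}\label{eq:companion}
\cV^\omega=\overline{\cV}\oplus\big((p_z\cV)^\perp\times\{0\}\big)\oplus\big(\{0\}\times(q_z\cV)^\perp\big),
\end{equation}
which gives the second. Equations \eqref{eq:Vplus} and \eqref{eq:Vminus} are the second rows of the unitary operator and of its adjoint, so they hold on $\cV$.

The equivalence is meant in the following sense, which is the only one we use. For prescribed $h$, $a$ and $b$, a vector $(u,f,a,b)\in\cV$ with $f-zu=h$ exists if and only if \eqref{eq:Vplus} holds, and one with $f-\bar zu=h$ exists if and only if \eqref{eq:Vminus} holds. The vector is then unique, $u$ being determined by the first row. This is immediate from the bijectivity of $p_z$ and $q_z$ on $\cV$.
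\end{proof}

\section{The characteristic function of a closed operator}

Fix a Lagrange pair, and put
\[
\bE^0=E_+\oplus E_{*-},\qquad \bE^0_*=E_{*+}\oplus E_-.
\]
Then $\bE^0\oplus\bE_*^0=E\oplus E_*$. When $a=(e_+,e_{*-})$ and $b=(e_{*+},e_-)$, we also write $(u,f,a,b)$ as $(u,f;e,e_*)$. In this notation
\[
\omega(x,x')=\ip{f}{u'}-\ip{u}{f'}-i[e,e']+i[e_*,e_*'].
\]
Let
\begin{equation}\label{eq:graphs}
\begin{aligned}
\cG&=\{(u,Au;i\Gamma u,0):u\in D(A)\},\\
\cG_*&=\{(v,A^*v;0,-i\Gamma_*v):v\in D(A^*)\}.
\end{aligned}
\end{equation}
By \eqref{eq:Lag}, \eqref{eq:Lagstar} and the definition of $A^*$, the set $\cV_0=\cG+\cG_*$ is neutral. Its deficiency spaces are
\[
N=(H\oplus\bE_*^0)\ominus q_i\cV_0,\qquad N_*=(H\oplus\bE^0)\ominus p_i\cV_0 .
\]
We adjoin new copies of them as \emph{additional channels}: $\bE=\bE^0\oplus N$ and $\bE_*=\bE_*^0\oplus N_*$. Then
\[
H\oplus\bE=\overline{p_i\cV_0}\oplus N_*\oplus N,\qquad
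H\oplus\bE_*=\overline{q_i\cV_0}\oplus N\oplus N_* .
\]
The isometry $p_ix\mapsto q_ix$, $x\in\cV_0$, together with the identity maps of $N$ and $N_*$, defines a unitary operator between these spaces. By Lemma \ref{lem:cayley} it corresponds to a Lagrangian subspace $\cV\supseteq\cV_0$.

\begin{definition}
The function $S$ associated with this $\cV$ by Lemma \ref{lem:cayley} is the \emph{characteristic function} of $(A,\Gamma,\Gamma_*)$.
\end{definition}

On $\cV_0$, equation \eqref{eq:Vplus} reads
\begin{equation}\label{eq:explicit}
\binom{\Gamma_{*+}v}{\Gamma_-u}=S(z)\binom{\Gamma_+u}{\Gamma_{*-}v}+G_*(z)\big((A^*-z)v-(A-z)u\big),
\end{equation}
and \eqref{eq:Vminus} has a similar form. If $N=N_*=\{0\}$, these identities determine $S$, $G_*$ and $G$ by continuity. The next lemma recovers $A$ and $A^*$ from $\cV$.

\begin{lemma}\label{lem:recover}
Let $x=(u,f,a,b)\in\cV$. If $(a,b)\in E$ then $x\in\cG$. If $(a,b)\in E_*$ then $x\in\cG_*$.
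\end{lemma}

\begin{proof}
Let $x=(u,f;e,0)$. Orthogonality to $\cG_*$ means that $\ip fv=\ip u{A^*v}$ for all $v\in D(A^*)$, so $u\in D(A)$ and $f=Au$. Orthogonality to $\cG$ then gives $[e-i\Gamma u,\Gamma u']=0$ for all $u'$. As $\Ran\Gamma$ is dense, $e=i\Gamma u$. The second case is symmetric.
\end{proof}

\begin{definition}
We say that $\Gamma_*$ is \emph{dual} to $\Gamma$, or that the pair is dual, if for some $C$
\begin{equation}\label{eq:dual}
\|\Gamma_*v\|\le C\big(\|u-v\|+\|Au-A^*v\|+\|\Gamma u\|\big),\qquad u\in D(A),\ v\in D(A^*).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:dual}
\begin{enumerate}
\item Every $\Gamma$ has a dual $\Gamma_*^0$. Its duals are exactly the operators $Z\Gamma_*^0$, where $Z$ is a bounded invertible operator preserving $[\cdot,\cdot]$.
\item For a dual pair, $N=N_*=\{0\}$ and $\cV=\overline{\cV_0}$. Every $(u,f;e,0)\in\cG^\omega$ has a unique completion $(u,f;e,e_*)\in\cV$. The map $x\mapsto e_*$ takes $\cV$ onto $E_*$, and
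\begin{equation}\label{eq:est}
\|e_*\|\le C(\|u\|+\|f\|+\|e\|)\quad\text{on }\cV.
\end{equation}
\item Duality is symmetric. Thus (2) also holds with the roles of $A$ and $A^*$ interchanged.
\item Let $z\in\rho(A^*)$. The pair is dual if and only if there is a bounded operator $\Theta(z):E\to E_*$, the \v{S}traus function, with
\[
\Theta(z)\Gamma u=\Gamma_*(A^*-z)^{-1}(A-z)u,\qquad u\in D(A).
\]
In that case, with $\Theta^\#=J\Theta^*J_*$, we have on $\cV$
\begin{equation}\label{eq:straus}
\begin{aligned}
e_*&=\Theta(z)e-i\Gamma_*(A^*-z)^{-1}(f-zu),\\
e&=\Theta(z)^\#e_*+i\Gamma(A-\bar z)^{-1}(f-\bar zu).
\end{aligned}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Identify $\cK=H\oplus H\oplus E$ with the set of vectors $(u,f;e,0)$. On $\cK$ we have $\omega(x,x')=i\ip{\Omega x}{x'}$, where
\[
\Omega(u,f,e)=(-if,iu,-Je)
\]
is selfadjoint and unitary. The subspace $\cG$ is closed and orthogonal to $\Omega\cG$. Hence $F=\cK\ominus(\cG\oplus\Omega\cG)$ is invariant under $\Omega$, and $\cK\cap\cG^\omega=\cG\oplus F$. This last space contains all vectors $(v,A^*v,0)$, and on it $\omega(x,x')=\omega(P_Fx,P_Fx')$. Therefore
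\[
\Gamma_*^0v=P_F(v,A^*v,0)
\]
satisfies \eqref{eq:Lagstar} with the Krein space $(F,-\Omega|_F)$. A vector of $F$ which is $\omega$-orthogonal to $\Ran\Gamma_*^0$ is $\omega$-orthogonal to $\cG$ and to all $(v,A^*v,0)$. By the proof of Lemma \ref{lem:recover} it lies in $\cG$, so it is zero. Thus $\Ran\Gamma_*^0$ is dense in $F$.

Since $\|\Gamma_*^0v\|$ is the distance from $(v,A^*v,0)$ to $\cG$, estimate \eqref{eq:dual} says precisely that $\Gamma_*=Z\Gamma_*^0$ with $Z$ bounded. By \eqref{eq:Lagstar}, such a $Z$ satisfies $Z^*J_*Z=-\Omega|_F$, so it is bounded below. It has dense range, and is therefore invertible.

(2) We have $\cV_0=\{(x,-iZP_Fx):x\in\cG\oplus\Ran\Gamma_*^0\}$, so
\begin{equation}\label{eq:Vdual}
\overline{\cV_0}=\{(x,-iZP_Fx):x\in\cG\oplus F\}.
\end{equation}
Let $(x,e_*)\in\cK\oplus E_*$ be $\omega$-orthogonal to $\cV_0$. Then $x\in\cG\oplus F$. Subtracting $(x,-iZP_Fx)$ leaves a vector of $E_*$ which is $\omega$-orthogonal to $\cG_*$, hence zero. So $\overline{\cV_0}$ is Lagrangian without additional channels. The other claims are read off from \eqref{eq:Vdual}.

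(3) Let $x=(u,f;e,e_*)\in\cV$. By \eqref{eq:Vdual} there is $x'\in\cV$ with the same $e_*$ and $\|x'\|\le C\|e_*\|$. Then $x-x'\in\cG$. Since $\Gamma$ is graph bounded, $\|e\|\le C'(\|u\|+\|f\|+\|e_*\|)$. On $\cV_0$ this is \eqref{eq:dual} with the roles interchanged.

(4) Suppose $\Theta(z)$ is bounded. Then \eqref{eq:dual} follows from
\[
\Gamma_*v=\Theta(z)\Gamma u+\Gamma_*(A^*-z)^{-1}\big((A^*-z)v-(A-z)u\big).
\]
Conversely, for a dual pair the map $x\mapsto e$ takes $\cV$ onto $E$ and has kernel $\cG_*$. So $x\mapsto(f-zu,e)$ is an isomorphism of $\cV$ onto $H\oplus E$. This gives the first equation in \eqref{eq:straus} with some bounded operator $\Theta(z)$. Applying it to $\cG$ shows that $\Theta(z)$ is the \v{S}traus function. Symmetrically, the second equation holds with some bounded operator $\Theta'$ in place of $\Theta(z)^\#$. Taking $x,x'\in\cV$ with $f=zu$ and $f'=\bar zu'$ in $\omega(x,x')=0$ gives $[\Theta(z)e,e_*']=[e,\Theta'e_*']$. Hence $\Theta'=\Theta(z)^\#$.
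\end{proof}

For a dual pair and $z\in\C_+\cap\rho(A^*)$, formula \eqref{eq:explicit} exhibits $S(z)$ as the Potapov-Ginzburg transform of $\Theta(z)$, as in \cite{Nab81,Ryz08}. However, $S$ exists even when $\Theta$ is nowhere defined.

\section{Spectral form of the model of a closed operator}

We begin with the translation form. Let $\cH_{tr}=L_2(\R_-,\bE_*)\oplus H\oplus L_2(\R_+,\bE)$, and identify $H$ with the middle summand.

\begin{definition}\label{def:L}
The domain of $\cL$ consists of the vectors $U=(v_-,u,v_+)\in\cH_{tr}$ such that $v_\pm$ belong to the Sobolev class $H^1$ and $(u,f,v_+(0),v_-(0))\in\cV$ for some $f\in H$. We set
\[
\cL U=(iv_-',f,iv_+').
\]
The operator $\cJ$ is $-I$ on $L_2(\R_-,E_-)\oplus L_2(\R_+,E_{*-})$ and $I$ on the orthogonal complement.
\end{definition}

The vector $f$ is unique by Lemma \ref{lem:recover}. We shall see that $S$ is analytic, that $G(\cdot)u\in H_2^-(\bE)$ and that $G_*(\cdot)u\in H_2^+(\bE_*)$. Hence the boundary values below exist strongly almost everywhere \cite{SFBK10}.

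\begin{definition}
For $U=(v_-,u,v_+)\in\cH_{tr}$ put
\begin{equation}\label{eq:F}
\begin{aligned}
(\cF_+U)(k)&=-\tfrac1{\sqrt{2\pi}}\,G(k-i0)u+S^*(k)\hat v_-(k)+\hat v_+(k),\\
(\cF_-U)(k)&=-\tfrac1{\sqrt{2\pi}}\,G_*(k+i0)u+S(k)\hat v_+(k)+\hat v_-(k).
\end{aligned}
\end{equation}
\end{definition}

Pavlov's space $\cH_{sp}$ is the completion of $L_2(\R,\bE\oplus\bE_*)$, modulo null vectors, in the seminorm $\|W^{1/2}\varphi\|_{L_2}$, where
\[
W(k)=\begin{pmatrix}I&S^*(k)\\ S(k)&I\end{pmatrix}.
\]
Thus $W^{1/2}$ identifies $\cH_{sp}$ with $\overline{\Ran W}\subseteq L_2$, and each $\varphi=(\tilde g,g)\in\cH_{sp}$ is determined by the $L_2$-function $W\varphi=(\tilde g+S^*g,\,S\tilde g+g)$. For $\varphi,\psi\in\cH_{sp}$ and a constant $c\in\bE\oplus\bE_*$, the equation $\psi=k\varphi+c$ means that $W\psi=kW\varphi+Wc$ almost everywhere. For $c=0$ it is equivalent to $\varphi=(k-i)^{-1}(\psi-i\varphi)$, so it describes the graph of the selfadjoint operator of multiplication by $k$.

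The subspaces $(H_2^+(\bE),0)$ and $(0,H_2^-(\bE_*))$ of $\cH_{sp}$ are orthogonal. The orthogonal complement of their sum is
\[
K=\{\varphi\in\cH_{sp}:W\varphi\in H_2^-(\bE)\oplus H_2^+(\bE_*)\}.
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $A$ be any closed densely defined operator in $H$, with any Lagrange pair. Then $\cL$ is selfadjoint, and there is a unique map $\Phi:\cH_{tr}\to\cH_{sp}$ such that $(\tilde g,g)=\Phi U$ satisfies
\begin{equation}\label{eq:main}
\tilde g+S^*g=\cF_+U,\qquad S\tilde g+g=\cF_-U .
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\Phi$ maps $(\ker\Phi)^\perp$ unitarily onto $\cH_{sp}$, $\Phi H=K$, and
\[
\Phi(\cL-z)^{-1}=(k-z)^{-1}\Phi,\qquad z\in\C\setminus\R .
\]
For all $U\in\cH_{tr}$ and all $(\tilde g,g)\in L_2$,
\begin{equation}\label{eq:Phi}
\Phi U=\lim_{\eps\downarrow0}(W+\eps)^{-1}\binom{\cF_+U}{\cF_-U},\qquad
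\Phi^*\binom{\tilde g}{g}=\cF_+^*\tilde g+\cF_-^*g .
\end{equation}
\item The kernel of $\Phi$ is
\[
H_{sa}=\{u\in H:G(\cdot)u\equiv0,\ G_*(\cdot)u\equiv0\}.
\]
It is the largest reducing subspace of $A$ on which $A$ is selfadjoint.
\item A vector $u\in H\ominus H_{sa}$ belongs to $D(A)$ if and only if $k\Phi u-c\in K$ for some constant $c\in E$. In that case
\[
c=\frac{J\Gamma u}{\sqrt{2\pi}},\qquad \Phi Au=k\Phi u-c .
\]
The same holds for $A^*$, with $E_*$, $J_*$, $\Gamma_*$ in place of $E$, $J$, $\Gamma$.
\item If the pair is dual, then $\cM=\cJ\cL$ is a selfadjoint dilation of $A$ in the Krein space $(\cH_{tr},\cJ)$. More precisely, $\rho(\cM)\cap\C_-=\rho(A)\cap\C_-$, and on this set
\[
P_H(\cM-z)^{-1}|_H=(A-z)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed in six steps.

\step{1}{The resolvent of $\cL$.}

The domain of $\cL$ is dense, since it contains the smooth compactly supported functions in the channels and its projection onto $H$ contains $D(A)$. Integration by parts shows that $\ip{\cL U}{U'}-\ip U{\cL U'}$ is the value of $\omega$ on the corresponding vectors of $\cV$. So $\cL$ is symmetric. For $v_\pm\in H^1$ we have
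\begin{equation}\label{eq:fourier}
\widehat{iv_\pm'}=k\hat v_\pm\mp\tfrac i{\sqrt{2\pi}}\,v_\pm(0).
\end{equation}
Hence the equation $(\cL-z)(w_-,w,w_+)=(v_-,u,v_+)$, with $a=w_+(0)$ and $b=w_-(0)$, is equivalent to
\begin{equation}\label{eq:res}
\hat w_+=\frac{\hat v_++\frac i{\sqrt{2\pi}}a}{k-z},\qquad
\hat w_-=\frac{\hat v_--\frac i{\sqrt{2\pi}}b}{k-z},\qquad (w,u+zw,a,b)\in\cV .
\end{equation}

Let $z\in\C_-$. The first equation has a solution $w_+\in H^1$ for every boundary value $a$. The second has a solution exactly when $\frac i{\sqrt{2\pi}}b=\hat v_-(z)$. By Lemma \ref{lem:cayley} the third then determines $w$ and $a$, and
\begin{equation}\label{eq:a}
\tfrac i{\sqrt{2\pi}}\,a=S(\bar z)^*\hat v_-(z)-\tfrac1{\sqrt{2\pi}}\,G(z)u,\qquad z\in\C_- .
\end{equation}
For $z\in\C_+$ we find in the same way that $-\frac i{\sqrt{2\pi}}a=\hat v_+(z)$ and
\begin{equation}\label{eq:b}
-\tfrac i{\sqrt{2\pi}}\,b=S(z)\hat v_+(z)-\tfrac1{\sqrt{2\pi}}\,G_*(z)u,\qquad z\in\C_+ .
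\end{equation}
So $\cL-z$ is surjective for all non-real $z$, and $\cL$ is selfadjoint.

\step{2}{The maps $\cF_\pm$ are the adjoints of functional embeddings.}

If $v_+\in H^1$ and $v_+(0)=0$, then $U(t)=(0,0,v_+(\cdot-t))$ solves $U'=i\cL U$ for $t\ge0$. So $e^{it\cL}$, $t\geq 0$, acts on $L_2(\R_+,\bE)$ as the right shift. The formula
\[
\pi_+(e^{-itk}\hat v_+)=e^{-it\cL}(0,0,v_+),\qquad t\ge0,
\]
is therefore consistent. It extends to an isometry $\pi_+:L_2(\R,\bE)\to\cH_{tr}$ with $\pi_+e^{itk}=e^{it\cL}\pi_+$ for all real $t$. Likewise there is an isometry $\pi_-:L_2(\R,\bE_*)\to\cH_{tr}$ with $\pi_-\hat v_-=(v_-,0,0)$ and the same intertwining property.

Let $U=(v_-,u,v_+)$ and $\chi=\pi_+^*U$. Then $P_+\chi=\hat v_+$. Applying this observation to $(\cL-z)^{-1}U$ with $z\in\C_-$ gives
\[
\hat w_+=P_+\frac{\chi}{k-z}=\frac{\hat v_++(P_-\chi)(z)}{k-z}.
\]
By \eqref{eq:res}, $(P_-\chi)(z)$ equals the right-hand side of \eqref{eq:a}. Taking $v_-=0$ shows that $G(\cdot)u\in H_2^-(\bE)$. Taking $u=0$ and $v_-(\xi)=e^\xi c$ shows that $S$ is analytic. Passing to boundary values, we get $\pi_+^*=\cF_+$. The same argument with \eqref{eq:b} gives $G_*(\cdot)u\in H_2^+(\bE_*)$ and $\pi_-^*=\cF_-$.

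\step{3}{Construction of $\Phi$.}

We have $\pi_-^*\pi_+\hat v_+=\cF_-(0,0,v_+)=S\hat v_+$. Both $\pi_-^*\pi_+$ and $S$ commute with $e^{itk}$, so $\pi_-^*\pi_+=S$ on all of $L_2$. Thus the map $\Psi(\tilde g,g)=\pi_+\tilde g+\pi_-g$ satisfies
\[
\|\Psi\varphi\|^2=\ip{W\varphi}{\varphi}_{L_2},\qquad (\cF_+\Psi\varphi,\cF_-\Psi\varphi)=W\varphi .
\]
It extends to an isometry $\Psi:\cH_{sp}\to\cH_{tr}$ intertwining $e^{itk}$ with $e^{it\cL}$.

Put $\Phi=\Psi^*$. Then $\ker\Phi=\ker\cF_+\cap\ker\cF_-$. So \eqref{eq:main} holds on $\Ran\Psi$ and on its orthogonal complement, hence everywhere. It determines $\Phi$ because $W\varphi$ determines $\varphi$. Since $\Psi(\hat v_+,\hat v_-)=(v_-,0,v_+)$, we have $\Phi H=K$. The first formula in \eqref{eq:Phi} holds because $W^{1/2}(W+\eps)^{-1}W^{1/2}\to I$ strongly on $\overline{\Ran W}$. The second is the definition of $\Psi$. This proves (1).

\step{4}{The kernel of $\Phi$.}

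The kernel reduces $\cL$ and is orthogonal to both channels. By \eqref{eq:F} it is therefore the set $H_{sa}$ in (2). Let $A_0$ be the part of $\cL$ in $H_{sa}$; it is selfadjoint. For $w\in D(A_0)$ we have $(w,A_0w,0,0)\in\cV$, so $A_0\subseteq A$ and $A_0\subseteq A^*$ by Lemma \ref{lem:recover}. Hence $\ip{Au}{w}=\ip u{A_0w}$ for all $u\in D(A)$. It follows that $P_{H_{sa}}u\in D(A_0)$ and $A_0P_{H_{sa}}u=P_{H_{sa}}Au$. So $H_{sa}$ reduces $A$, and the part of $A$ in it is $A_0$.

Conversely, suppose $M$ reduces $A$ and the part $A_1$ of $A$ in $M$ is selfadjoint. For $u\in D(A_1)$ the left-hand side of \eqref{eq:Lag} vanishes for every $u'$, so $\Gamma u=0$. Thus $A_1\subseteq\cL$, and $M$ reduces $\cL$. A reducing subspace of $\cL$ contained in $H$ is orthogonal to $\Ran\pi_\pm$. So $M\subseteq H_{sa}$, which proves (2).

\step{5}{The model of $A$ and $A^*$.}

Let $u,f\in H\ominus H_{sa}$, $a\in\bE$ and $b\in\bE_*$. Choose $v_\pm\in H^1$ with $v_+(0)=a$ and $v_-(0)=b$. Then $(u,f,a,b)\in\cV$ if and only if $(v_-,u,v_+)$ lies in $D(\cL)$ and is mapped to $(iv_-',f,iv_+')$. By (1) and \eqref{eq:fourier} this is equivalent to
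\begin{equation}\label{eq:modelV}
\Phi f=k\,\Phi u+\tfrac i{\sqrt{2\pi}}\,(a,-b).
\end{equation}
If $(a,b)=e\in E$, then $(a,-b)=Je$. If $(a,b)=e_*\in E_*$, then $(a,-b)=-J_*e_*$. Now (3) follows from \eqref{eq:graphs} and Lemma \ref{lem:recover}.

\step{6}{The dilation.}

Since $\cL$ is selfadjoint, $\cM$ is $\cJ$-selfadjoint. Let the pair be dual, and apply the reflection $\xi\mapsto-\xi$ in the two channels on which $\cJ=-I$. The space becomes $L_2(\R_-,E_*)\oplus H\oplus L_2(\R_+,E)$, with $\cJ=J_*\oplus I\oplus J$, and
\begin{equation}\label{eq:M}
\cM(v_-,u,v_+)=(iv_-',f,iv_+'),\qquad (u,f;v_+(0),v_-(0))\in\cV .
\end{equation}
Let $z\in\C_-$. As in Step 1, the channel equations for $(\cM-z)^{-1}$ prescribe the boundary value $e_*$, which can be any vector, and leave $e$ free. So $\cM-z$ is bijective if and only if
\begin{equation}\label{eq:T}
T_z:\cV\to H\oplus E_*,\qquad T_zx=(f-zu,e_*),
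\end{equation}
is bijective. The map $x\mapsto e_*$ is onto and has kernel $\cG$, so this happens exactly when $z\in\rho(A)$. For a right-hand side $(0,h,0)$ we have $e_*=0$. Then $x\in\cG$ and $u=(A-z)^{-1}h$. This proves (4).
\end{proof}

\begin{remark}\label{rem:L0}
Let $\cL_0$ be defined like $\cL$, but from $\cV_0$ and without additional channels. By Step 1, $(v_-,h,v_+)\in\Ran(\cL_0+i)$ if and only if $(h,\sqrt2\,b)\in q_i\cV_0$, where $b=-i\sqrt{2\pi}\,\hat v_-(-i)$. There is a similar description of $\Ran(\cL_0-i)$. Hence the deficiency indices of the symmetric operator $\cL_0$ are $\dim N$ and $\dim N_*$.
\end{remark}

\begin{remark}
Let $A$ be maximally dissipative. Then $E_-=E_{*-}=\{0\}$ and $\cJ=I$. Every Lagrange pair is dual, because the \v{S}traus function is a contraction \cite[Section 2]{BMNW22}. By \eqref{eq:straus},
\[
S=\Theta,\qquad G(z)=\Gamma(A-z)^{-1},\qquad G_*(z)=\Gamma_*(A^*-z)^{-1}.
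\]
The selfadjoint dilation of \cite{BMNW22} extends $\cL_0$, which is essentially selfadjoint, so it equals $\cL$. Thus Theorem \ref{thm:main} contains \cite[Theorem 4.8]{BMNW22}.

In general, the vectors of $\cV$ with $b=0$ define a maximally dissipative operator $u\mapsto f$, of which $\cL$ is a dilation. It plays the role of the auxiliary operator of \cite{Nab81,Ryz08}. Once $\cV$ has been constructed, part (1) is in substance the theorem of \cite{BMNW22} for that operator.
\end{remark}

For a dual pair we write
\begin{equation}\label{eq:blocks}
S=\begin{pmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{pmatrix}:E_+\oplus E_{*-}\to E_{*+}\oplus E_- .
\end{equation}
The diagonal blocks describe the non-real spectrum.

\begin{corollary}
Let the pair be dual and $z\in\C_+$. After identity operators are added as direct summands, $A-z:X\to H$ and $S_{11}(z)$ differ only by bounded invertible factors. The same is true of $A-\bar z$ and $S_{22}(z)^*$. In particular, $z\in\rho(A)$ if and only if $S_{11}(z)$ is invertible, and $\bar z\in\rho(A)$ if and only if $S_{22}(z)$ is invertible.
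\end{corollary}

\begin{proof}
Consider $T_z$ from \eqref{eq:T}. With respect to $\cV=\cG\oplus(\cV\ominus\cG)$ it is triangular, with diagonal entries $A-z$ and an isomorphism onto $E_*$. In the coordinates $(f-zu,e_{*-},e_+)$ on $\cV$ it is triangular with diagonal $I,I,S_{11}(z)$, by \eqref{eq:Vplus}. For $T_{\bar z}$ use the coordinates $(f-\bar zu,e_{*+},e_-)$ and \eqref{eq:Vminus}.
\end{proof}

\section{The inverse problem and unitary classification}

Apart from pure contractivity, the only restrictions on $S$ concern its off-diagonal blocks. For a maximally dissipative operator these blocks are absent. For a symmetric operator $S=S_{12}$, and condition (iii) below is the classical condition at infinity for a Liv\v{s}ic function.

\begin{theorem}\label{thm:inverse}
Let $E$, $E_*$ be Krein spaces, and let $S$ be an analytic function on $\C_+$ whose values are contractions as in \eqref{eq:blocks}. Then $S$ is the characteristic function of a closed densely defined operator with a dual pair if and only if
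\begin{enumerate}
\item[(i)] $\|S(i)a\|<\|a\|$ for all $a\ne0$;
\item[(ii)] $\|S_{12}(i)\|<1$ and $\|S_{21}(i)\|<1$;
\item[(iii)] $\lim_{y\to\infty}y\big(\|c\|-\|S_{jl}(iy)c\|\big)=\infty$ for $jl=12,21$ and all $c\neq0$.
\end{enumerate}
The operator can be chosen completely non-selfadjoint. Then $(A,\Gamma,\Gamma_*)$ is unique up to a unitary transformation of $H$.
\end{theorem}

\begin{proof}
We first interpret the three conditions for any Lagrangian subspace $\cV$ of $H\oplus H\oplus\bE^0\oplus\bE_*^0$ with function $S$. For each $a$ and $y>0$ there is a vector $x_y=(u_y,iyu_y,a,S(iy)a)\in\cV$, and neutrality gives
\begin{equation}\label{eq:defect}
2y\|u_y\|^2=\|a\|^2-\|S(iy)a\|^2 .
\end{equation}

(a) \emph{Condition (i) holds if and only if $\cV$ contains no non-zero vector $(0,0,a,b)$.} This is immediate from \eqref{eq:defect} with $y=1$.

(b) \emph{We have $\|S_{12}(i)\|<1$ if and only if \eqref{eq:est} holds.} The operator $S_{12}(i)$ is a corner of the unitary map $(\eta,e_{*-})\mapsto(\eta',e_{*+})$, where
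\[
\eta=\Big(\frac{f-iu}{\sqrt2},e_+\Big),\qquad \eta'=\Big(\frac{f+iu}{\sqrt2},e_-\Big).
\]
If $s=\|S_{12}(i)\|<1$, then $\|e_{*+}\|\le\|\eta\|+s\|e_{*-}\|$ and $\|e_{*-}\|\le\|\eta'\|+s\|e_{*+}\|$. These give \eqref{eq:est}. Conversely, \eqref{eq:est} with $\eta=0$ gives $\|e_{*-}\|\le C\|\eta'\|$, and so
\[
\|S_{12}(i)e_{*-}\|^2=\|e_{*-}\|^2-\|\eta'\|^2\le(1-C^{-2})\|e_{*-}\|^2 .
\]

(c) \emph{Condition (iii) holds for $S_{21}$ if and only if $\cV$ contains no vector $(0,f;e,0)$ with $e\ne0$.} Suppose (iii) fails for some $c\in E_+$, and take $a=c$. By \eqref{eq:defect},
\[
2y\|u_y\|^2+\|S_{11}(iy)c\|^2=O(1/y)
\]
along a sequence $y\to\infty$. Along it $x_y$ is bounded, $u_y\to0$ and $S_{11}(iy)c\to0$. A weak limit point of $x_y$ lies in $\cV$ and has the form $(0,f;e,0)$ with $e_+=c$.

Conversely, let $x=(0,f;e,0)\in\cV$ with $e\ne0$. By neutrality we may assume $\|e_+\|=\|e_-\|=1$. Take $a=e_+$ and put $s=\|S_{21}(iy)e_+\|$. From $\omega(x_y,x)=0$ and \eqref{eq:defect},
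\[
1-s\le|1-\ip{S_{21}(iy)e_+}{e_-}|=|\ip{u_y}{f}|\le\|f\|\sqrt{(1-s)/y}.
\]
So $y(1-s)\le\|f\|^2$, and (iii) fails.

Statements (b) and (c) also hold with $S_{12}$, $S_{21}$ interchanged and $e$, $e_*$ interchanged.

\emph{Necessity.} A vector $(0,0;e,e_*)\in\cV$ is zero because $\Gamma$ and $\Gamma_*$ have dense ranges. This gives (i). Proposition \ref{prop:dual} gives (ii), and Lemma \ref{lem:recover} gives (iii).

\emph{Sufficiency.} Form $\cH_{sp}$ and $K$ from $S$, and take $H=K$. Guided by \eqref{eq:modelV}, let $\cV$ be the set of all $(u,f,a,b)$ with $u,f\in K$ and
\[
f=ku+\tfrac i{\sqrt{2\pi}}\,(a,-b).
\]
The map $(v_-,u,v_+)\mapsto u+(\hat v_+,\hat v_-)$ is unitary from $\cH_{tr}$ onto $\cH_{sp}$. If $(u,f,v_+(0),v_-(0))\in\cV$, then by \eqref{eq:fourier} it sends $(iv_-',f,iv_+')$ to $k$ times the image of $(v_-,u,v_+)$. As multiplication by $k$ is symmetric, $\cV$ is neutral.

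Let $h\in K$, with $Wh=(h_1,h_2)$, and let $z$ be non-real. There is a vector $(u,f,a,b)\in\cV$ with $f-zu=h$ exactly when
\[
u=(k-z)^{-1}\big(h-\tfrac i{\sqrt{2\pi}}(a,-b)\big)
\]
lies in $K$. For $z\in\C_+$, the first component of $Wu$ always lies in $H_2^-$. The second lies in $H_2^+$ if and only if $b=S(z)a+i\sqrt{2\pi}\,h_2(z)$. For $z\in\C_-$ the corresponding condition is $a=S(\bar z)^*b-i\sqrt{2\pi}\,h_1(z)$. By Lemma \ref{lem:cayley}, $\cV$ is Lagrangian, its function is $S$, and
\begin{equation}\label{eq:Gmodel}
G(\cdot)h=-\sqrt{2\pi}\,h_1,\qquad G_*(\cdot)h=-\sqrt{2\pi}\,h_2 .
\end{equation}

Put $\cG=\{x\in\cV:e_*=0\}$ and $\cG_*=\{x\in\cV:e=0\}$. If $(0,f;e,0)\in\cG$, then $e=0$ by (c), and so $f=0$. Hence $\cG=\{(u,Au;i\Gamma u,0)\}$ for some operators $A$ and $\Gamma$. By (b), $\Gamma$ is graph bounded. Since $\cG$ is closed, so is $A$. In the same way $\cG_*=\{(v,A'v;0,-i\Gamma_*v)\}$ with $A'$ closed and $\Gamma_*$ graph bounded.

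Now $\cG=(\cV+E_*)^\omega$, and $\cV+E_*$ is closed by \eqref{eq:est}. Therefore
\[
\cG^\omega=\cV+E_* .
\]
Applied to vectors $(v,h;0,0)$, this says that $\ip{Au}{v}=\ip uh$ for all $u\in D(A)$ if and only if $v\in D(A')$ and $h=A'v$. So $A$ is densely defined and $A^*=A'$. Applied to vectors $(0,0;e,0)$, together with (a), it shows that $\Ran\Gamma$ is dense. Symmetrically, $\Ran\Gamma_*$ is dense.

Neutrality gives \eqref{eq:Lag} and \eqref{eq:Lagstar}, and \eqref{eq:est} gives \eqref{eq:dual}. So we have a dual pair. Its Lagrangian subspace $\overline{\cG+\cG_*}$ is contained in $\cV$ and hence equals $\cV$. Its characteristic function is therefore $S$. By \eqref{eq:Gmodel} and Theorem \ref{thm:main}(2), $A$ is completely non-selfadjoint.

\emph{Uniqueness.} Theorem \ref{thm:main}(3) describes $A$, $\Gamma$ and $\Gamma_*$ in terms of $S$ alone.
\end{proof}

To obtain an invariant of $A$ itself, we use the \emph{canonical pair}: the operator $\Gamma^c$ from \eqref{eq:can} and its dual $\Gamma_*^0$ from the proof of Proposition \ref{prop:dual}. Two functions of the form \eqref{eq:blocks} are said to \emph{coincide} if they differ by constant block diagonal unitary factors on the left and on the right.

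\begin{theorem}\label{thm:class}
The characteristic function of the canonical pair gives a bijection between
\begin{itemize}
\item unitary equivalence classes of completely non-selfadjoint closed densely defined operators, and
\item coincidence classes of contractive analytic functions \eqref{eq:blocks} which satisfy (i), (iii) and $S_{12}(i)=0$, $S_{21}(i)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Call two pairs for $A$ equivalent if they differ by unitary maps of the spaces $E$, $E_*$ which intertwine the signatures. This corresponds to coincidence of their functions. The construction of the canonical pair is unitarily invariant. By Theorem \ref{thm:inverse}, it is therefore enough to show that a dual pair $(\Gamma,Z\Gamma_*^0)$ is equivalent to the canonical one if and only if $S(i)$ is block diagonal.

We use the notation from the proof of Proposition \ref{prop:dual}. The equation $\Omega x=\pm x$ means that $f=\pm iu$ and $e_\pm=0$. Its solutions in $\cG\oplus F$ form the subspace $F^\pm=F\cap\ker(\Omega\mp I)$. By \eqref{eq:Vdual} and \eqref{eq:Vplus}, $S_{12}(i)=0$ if and only if $ZF^+\subseteq E_{*-}$. By \eqref{eq:Vminus}, $S_{12}(i)^*=0$ if and only if $ZF^-\subseteq E_{*+}$. So $S_{12}(i)=0$ exactly when $Z$ intertwines $-\Omega|_F$ with $J_*$, and then $Z$ is unitary. We may now assume that $Z=I$.

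Regard $c\in E_+$ as the vector $(0,0,c)\in\cK$, and let $x_0=P_\cG c$. Since $\Omega c=-c$, we have $c=x_0-\Omega x_0+P_Fc$ with $P_Fc\in F^-$. Consider
\[
x=c+(x_0+\Omega x_0)=2x_0+P_Fc\in\cG\oplus F.
\]
Its completion in $\cV$ has $f=iu$, $e_+=c$, $e_{*-}=0$ and $e_-=2P_{E_-}x_0$. Taking adjoints with respect to $X$, the $E$-component of $x_0$ is
\[
\Gamma(I+\Gamma^*\Gamma)^{-1}\Gamma^*c=c-(I+\Gamma\Gamma^*)^{-1}c.
\]
Hence
\[
S_{21}(i)=-2P_{E_-}(I+\Gamma\Gamma^*)^{-1}|_{E_+},
\]
which vanishes if and only if $\Gamma_-\Gamma_+^*=0$. As $Q=\Gamma_+^*\Gamma_+-\Gamma_-^*\Gamma_-$, this says that $\Gamma_\pm^*\Gamma_\pm$ are the positive and negative parts of $Q$. That is, $\|\Gamma_\pm u\|=\|\Gamma^c_\pm u\|$ for all $u$, which is the equivalence of $\Gamma$ and $\Gamma^c$.
\end{proof}

\section{Sharpness of the main theorem}

We first ask whether the additional channels are needed. The spectral condition in (a) below is the known criterion for uniqueness of the Krein space induced by $Q$, see \cite{Har92,Ghe13}. Part (b) shows how badly the two Lagrange identities can fail to match when it is violated.

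\begin{theorem}\label{thm:channels}
Let $Q$ be as in \eqref{eq:can}.
\begin{enumerate}
\item[(a)] If $\sigma(Q)$ is disjoint from $(-\eps,0)$ or from $(0,\eps)$ for some $\eps>0$, then every Lagrange pair for $A$ is dual.
\item[(b)] Otherwise, for all $n,n_*\in\{0,1,\dots,\infty\}$ there is a Lagrange pair for $A$ with $\dim N=n$ and $\dim N_*=n_*$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:L0}, when $n\ne n_*$ the operator $\cL_0$ has no selfadjoint extension in its own space. So in case (b), Theorem \ref{thm:main} is false without the additional channels.

\begin{proof}
(a) By symmetry we may suppose that $\sigma(Q)\cap(-\eps,0)=\emptyset$. Let $X_-$ be the spectral subspace of $Q$ for $(-\infty,0)$, and $X_+=X\ominus X_-$. For any $\Gamma$ and $u\in X_-$,
\[
\eps\|u\|_X^2\le-[\Gamma u,\Gamma u]\le\|\Gamma u\|^2\le C\|u\|_X^2 .
\]
So $\Gamma X_-$ is the range of a bounded $J$-selfadjoint projection. The range of the complementary projection contains $\Gamma X_+$ as a dense subset. The form is therefore non-negative there, and so equivalent to the square of the norm. Hence $\|\Gamma u\|^2\asymp\ip{|Q|u}{u}_X$ for every choice of $\Gamma$, and the validity of \eqref{eq:dual} does not depend on that choice. By Proposition \ref{prop:dual}(1) and (3), applied to $A^*$, every $\Gamma_*$ is dual to some $\Gamma$. It is thus dual to all of them.

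(b) Let $B$ be a closed densely defined symmetric operator in $\ell_2$ with $\dim\ker(B^*-i)=n$ and $\dim\ker(B^*+i)=n_*$. Orthonormalising a sequence which is dense in $D(B)$ in the graph norm, we may assume that the standard basis $(\delta_j)$ spans a core for $B$. Choose $\eps_j>0$ with $\sum_j\eps_j(1+\|B\delta_j\|)<\infty$.

Start from the canonical pair $(\Gamma^c,\Gamma_*)$, with Lagrangian subspace $\cV^c$. By hypothesis there are unit vectors $r_j^\pm$ in the spectral subspaces of $Q$ for pairwise disjoint compact subintervals of $\pm(0,\eps_j^2)$. They lie in $\Ran\Gamma^c$. Define a bounded operator $\Lambda:E\to\ell_2$ by $(\Lambda e)_j=\ip e{r_j^++r_j^-}$. Then
\[
\Lambda r_j^+=\delta_j,\qquad \Lambda J\Lambda^*=0,\qquad |(\Lambda\Gamma^cu)_j|\le2\eps_j\|u\|_X .
\]
In particular $\Lambda$ is onto, and $\Lambda\Gamma^c$ maps $X$ boundedly into $D(B)$. So
\[
\Gamma=(I+iJ\Lambda^*B\Lambda)\Gamma^c
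\]
is bounded on $X$. It satisfies \eqref{eq:Lag}, because $B$ is symmetric and $\Lambda J\Lambda^*=0$.

We claim that for $d,d'\in E$ the identity $[d,\Gamma u]=[d',\Gamma^cu]$ holds for all $u\in X$ if and only if
\begin{equation}\label{eq:dd}
\Lambda d'\in D(B^*)\quad\text{and}\quad d=d'+iJ\Lambda^*B^*\Lambda d' .
\end{equation}
Indeed, the identity reads $[d-d',e]=i\ip{\Lambda d}{B\Lambda e}$ for $e\in\Ran\Gamma^c$. Taking for $e$ the finite linear combinations of the $r_j^+$ shows that $\Lambda d\in D(B^*)$. Then $d-d'=iJ\Lambda^*B^*\Lambda d$, whence $\Lambda d=\Lambda d'$. This gives \eqref{eq:dd}, and the converse is a direct check. The case $d'=0$ shows that $\Ran\Gamma$ is dense. So $(\Gamma,\Gamma_*)$ is a Lagrange pair.

By \eqref{eq:cayley} and \eqref{eq:companion}, $\dim N$ and $\dim N_*$ for this pair are the positive and negative indices of the form $-i\omega$ on $\cV_0^\omega$, computed without additional channels. By Proposition \ref{prop:dual}(3), a vector $x=(u,f;d,e_*)$ lies in $\cG_*^\omega$ if and only if $(u,f;d',e_*)\in\cV^c$ for some $d'$, and every $d'\in E$ occurs. Such an $x$ also lies in $\cG^\omega$ exactly when \eqref{eq:dd} holds. Then, with $c=\Lambda d'$,
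\[
-i\omega(x,x)=[d',d']-[d,d]=2\Im\ip{B^*c}{c}.
\]
Here $c$ ranges over all of $D(B^*)$. By von Neumann's formula, the indices of this form are $n$ and $n_*$.
\end{proof}

We next ask when the theorem of \cite{BMNW22} holds for the dilation $\cM$ itself, with the resolvents of $A$ and $A^*$ in the formulae. The sufficiency below follows the geometric idea of \cite{DF71,McE81}, where bounded operators are treated using their canonical defect operators.

\begin{theorem}\label{thm:krein}
Let $A$ be completely non-selfadjoint, with a dual pair, and write $\cM$ as in \eqref{eq:M}. Then $\cM$ is similar to a Hilbert space selfadjoint operator if and only if $\C_-\subseteq\rho(A)$ and $\sup_{z\in\C_+}\|\Theta(z)\|<\infty$.

In that case, define $\cF_\pm^J$ by \eqref{eq:F} with $\Gamma(A-z)^{-1}$, $\Gamma_*(A^*-z)^{-1}$, $\Theta$, $\Theta^\#$ in place of $G(z)$, $G_*(z)$, $S$, $S^*$. Let $\cH_{sp}^J$ be the completion of $L_2(\R,E\oplus E_*)$, modulo null vectors, with respect to the non-negative form
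\begin{equation}\label{eq:Jnorm}
\|\Theta\tilde g+g\|^2+[\tilde g,\tilde g]-[\Theta\tilde g,\Theta\tilde g].
\end{equation}
Then the equations
\[
\tilde g+\Theta^\#g=\cF_+^JU,\qquad \Theta\tilde g+g=\cF_-^JU
\]
define a bounded invertible map of $\cH_{tr}$ onto $\cH_{sp}^J$. It takes $\cM$ to multiplication by $k$, and the Krein inner product to that with weight $\left(\begin{smallmatrix}J&\Theta^*J_*\\J_*\Theta&J_*\end{smallmatrix}\right)$.
\end{theorem}

\begin{proof}
Suppose $\cM$ is similar to a selfadjoint operator. Then $\C_-\subseteq\rho(A)$ by Theorem \ref{thm:main}(4), and $\|(\cM-\bar z)^{-1}\|\le C/\Im z$ for $z\in\C_+$. Let $c\in E_*$. By \eqref{eq:M} and \eqref{eq:straus}, the last component of $(\cM-\bar z)^{-1}(e^{-iz\xi}c,0,0)$ is $e^{-i\bar z\xi}\,\Theta(z)^\#c/(z-\bar z)$. Comparing norms gives $\|\Theta(z)\|\le2C$.

Conversely, assume the two conditions. The spectrum of $\cM$ is symmetric about $\R$, so it is real. For $z\in\C_+$ and $h\in H$, apply \eqref{eq:straus} to the vector of $\cV$ with $f-zu=h$ and $a=0$. This gives
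\[
\|\Gamma_*(A^*-z)^{-1}h\|\le(1+\|\Theta(z)\|)\,\|G_*(z)h\|,
\]
and there is a similar bound for $\Gamma(A-\bar z)^{-1}h$. So these functions lie in $H_2^+$ and $H_2^-$ respectively, and $\cF_\pm^J$ are bounded. By \eqref{eq:fourier} and the boundary values of \eqref{eq:straus}, we have $\cF_\pm^J\cM U=k\cF_\pm^JU$ for $U\in D(\cM)$. Also, neutrality of the vectors of $\cV$ with $f=zu$ gives $[\Theta(z)e,\Theta(z)e]\le[e,e]$. Hence \eqref{eq:Jnorm} is non-negative.

Let $\tau_\pm$ be the Krein space adjoints of $\cF_\pm^J$. They intertwine the resolvents of $k$ and $\cM$. Since $P_\pm\cF_\pm^JU=\hat v_\pm$, we have $\tau_+\hat v_+=(0,0,v_+)$ and $\tau_-\hat v_-=(v_-,0,0)$. Thus
\begin{equation}\label{eq:tau}
\cF_\pm^J\tau_\pm=I,\qquad \cF_-^J\tau_+=\Theta,\qquad \cF_+^J\tau_-=\Theta^\#
\end{equation}
on the appropriate Hardy classes. By the intertwining property these identities extend to $L_2$.

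The common kernel of $\cF_\pm^J$ lies in $H$, where $\cJ=I$, and is invariant under the resolvent of $\cM$. It therefore reduces $\cL$, and by Step 4 above it lies in $H_{sa}=\{0\}$. So $\Ran\tau_++\Ran\tau_-$ is dense.

The operator $P=I-\tau_-\cF_-^J$ is a bounded $\cJ$-selfadjoint projection. By \eqref{eq:tau},
\begin{gather*}
\tau_+\tilde g+\tau_-g=\tau_-(\Theta\tilde g+g)+P\tau_+\tilde g,\\
[P\tau_+\tilde g,P\tau_+\tilde g]=[\tilde g,\tilde g]-[\Theta\tilde g,\Theta\tilde g]\ge0 .
\end{gather*}
The vectors $P\tau_+\tilde g$ are dense in $\Ran P$. So the Krein form is non-negative on $\Ran P$, and is equivalent there to the square of the norm. Moreover $\tau_-$ is bounded below. It follows that $\|\tau_+\tilde g+\tau_-g\|^2$ is equivalent to \eqref{eq:Jnorm}. Hence $(\tilde g,g)\mapsto\tau_+\tilde g+\tau_-g$ extends to an isomorphism of $\cH^J_{sp}$ onto $\cH_{tr}$. By \eqref{eq:tau} and the intertwining property, its inverse has the stated properties. Finally, multiplication by $k$ is selfadjoint for the norm \eqref{eq:Jnorm}.
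\end{proof}

\section{Example: a limit-circle problem with empty resolvent set}

We take the differential expression of \cite[Section 5]{BMNW22}, but drop both the sign condition on the potential and the boundary condition at the singular endpoint. Let $\ell u=-u''+V_0u$ on $(0,1]$, where $V_0$ is real and $\ell$ is regular at $1$ and limit-circle at $0$. Let $L_{max}$ be the maximal operator in $L_2(0,1)$ subject to $u(1)=0$, and let $L_{min}=L_{max}^*$. Wronskians at $0$ with two suitably normalised real solutions of $\ell u=0$ give functionals $\gamma_0,\gamma_1$ on $D(L_{max})$ such that
\begin{equation}\label{eq:green}
\int_0^1\big((\ell u)w-u\,\ell w\big)\,dx=\gamma_1u\,\gamma_0w-\gamma_0u\,\gamma_1w=i(\beta_+u\,\beta_-w-\beta_-u\,\beta_+w),
\end{equation}
where $\beta_\pm=(\gamma_1\pm i\gamma_0)/\sqrt2$. The map $(\beta_+,\beta_-)$ is onto $\C^2$, with kernel $D(L_{min})$.

Let $V\in L_\infty(0,1)$ be real, of arbitrary sign, and put
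\[
A=L_{max}+iV,\qquad A^*=L_{min}-iV .
\]
Every complex number is an eigenvalue of $A$, so neither \cite{BMNW22} nor \cite{Ryz08} applies to it. Put $\alpha=\sqrt{2|V|}$, $\kappa=\alpha\sgn V$ and $Y=L_2(\{V\ne0\})$. A Lagrange pair is given by
\begin{align*}
\Gamma u&=(\beta_+u,\beta_-u,\alpha u)\in\C\oplus\C\oplus Y,& J&=1\oplus(-1)\oplus\sgn V,\\
\Gamma_*v&=\alpha v\in Y,& J_*&=\sgn V .
\end{align*}
It is dual, since $\|\alpha v\|\le\|\alpha\|_\infty\|u-v\|+\|\alpha u\|$.

Both $\bE$ and $\bE_*$ are naturally identified with $\C\oplus Y$. Consider the vectors
\[
\Big(w,\ \ell w+\tfrac12\kappa(a'+b'),\ (i\beta_+w,a'),\ (i\beta_-w,b')\Big),\qquad w\in D(L_{max}),\quad a'-b'=i\kappa w .
\]
They form a neutral set containing $\cV_0$, so they lie in $\cV_0^\omega=\cV$.

For $z\in\C_+$, let $R(z)$ be the resolvent of the maximally anti-dissipative operator given by $\ell-i|V|$ on $\ker\beta_+$. Let $y_z$ be the solution of $(\ell-i|V|)y=zy$ with $y(1)=0$ and $\beta_+y=1$. The vector above with $f-zw=h$ and $a=(a_0,a')$ has
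\[
w=R(z)(h-\kappa a')-ia_0y_z,
\]
and \eqref{eq:green} gives $\beta_-R(z)h=i\int_0^1y_zh\,dx$. From \eqref{eq:Vplus} we obtain
\[
S(z)\binom{a_0}{a'}=\begin{pmatrix}(\beta_-y_z)\,a_0+\int_0^1y_z\kappa a'\,dx\\[1mm]
-\kappa y_z\,a_0+a'+i\kappa R(z)\kappa a'\end{pmatrix},\qquad
G_*(z)h=\begin{pmatrix}-i\int_0^1y_zh\,dx\\[1mm] \kappa R(z)h\end{pmatrix}.
\]
In the same way, \eqref{eq:Vminus} gives
\[
G(\bar z)h=\begin{pmatrix}-i\int_0^1\overline{y_z}\,h\,dx\\[1mm] \kappa R(z)^*h\end{pmatrix}.
\]
These formulae express $\cF_\pm$, and hence $\Phi$, through solutions of the differential equation. A boundary condition $\gamma_1u=\theta\gamma_0u$ with any $\theta\in\C$, dissipative or not, amounts to restricting the constant $c$ in Theorem \ref{thm:main}(3) to a hyperplane in $E$. All these operators are thus represented in one model space.

\end{document}
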